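\documentclass[pra,twocolumn,amsmath,amssymb,floatfix,reprint]{revtex4-2}

\usepackage{booktabs}
\usepackage{bm}

\begin{document}

\title{Refrigeration at the Carnot limit without net mass transfer\\ in interacting Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much cooling a finite-time cycle can produce in three interacting, three-dimensional Bose--Einstein condensates (system, piston, and reservoir) described by the truncated Gross--Pitaevskii equation. Simulations of this machine have reached $27\%$ cooling in two cycles, during which the system lost about $37\%$ of its mass. We prove that, for generic barrier profiles, modulating the heights of the two barriers approximates every volume-preserving transformation of phase space. To any accuracy, a single cycle can therefore restore the piston and all three masses, and cool the system by any factor for which the reservoir stays condensed, while heating the reservoir only by the reversible amount. The reservoir heating found in the simulations is then enough for $77\%$ cooling, and $99\%$ cooling leaves the reservoir near $0.13\,T_c$. With general potentials and movable walls the same holds when the dynamics has no cutoff. The proof gives no bound on the duration or on the amplitude of the drive. We also construct a closed-form cycle of arbitrarily short duration, which requires very strong compression and cools by about $97\%$ in the Bogoliubov regime.
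\end{abstract}

\maketitle

\section{Introduction}

Ultracold gases make it possible to run thermodynamic cycles on a coherent many-body medium \cite{Simmons,Koch}. Bose--Einstein condensates (BECs) are well suited to refrigeration, because a time-dependent potential can both divide the gas into parts and supply the work that moves heat between them. A basic question is how cold one part can be made with this control alone.

Gluza et al.~\cite{Gluza} proposed a refrigerator formed by a system, a piston, and a reservoir, and studied it in one dimension within Bogoliubov theory. Building on \cite{Amette}, Ganly et al.~\cite{Ganly} simulated a three-dimensional nonlinear version with the truncated Gross--Pitaevskii equation (GPE). They found $27\%$ cooling after two cycles, with large mass transfer and diminishing returns. To our knowledge this is the best figure reported for that machine. Later work has treated other devices, such as Feshbach engines \cite{Wandhammer} and Bose--Hubbard machines \cite{Isaule}.

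General cooling limits have been obtained under other assumptions on the control. Gaussian operations cannot take a mode of frequency $\omega$ from temperature $T_0$ to below $T_0\,\omega/\omega_{\max}$, where $\omega_{\max}$ is the highest available frequency, although engineered nonlinear couplings can \cite{Serafini,Png}. The reversible limit can be approached if arbitrary unitaries are allowed \cite{Taranto}. In classical mechanics, arbitrary Hamiltonians approximate all volume-preserving rearrangements \cite{Katok,Updike,Campisi}, and Kazandjian et al.~\cite{Kazandjian} obtained such rearrangements with potentials for a particle in Euclidean space or on a torus. These results do not cover a condensate, where the potential couples only to the density and the interaction is always on.

In this work we show that the machine of Ref.~\cite{Ganly} can approach the reversible limit with no net mass transfer. The proof uses the full nonlinear equation and the exact Gibbs state, and makes no assumption about thermalization. Its main step is to show that barrier pulses and the fixed contact interaction generate every Hamiltonian flow of the field. This is a classical-field counterpart of the universality of linear optics with one nonlinearity \cite{Lloyd,Oszmaniec}. We then remove the cutoff from the dynamics, and give a second, explicit cycle whose duration can be prescribed. All results are analytical.

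\section{Methodology}

\subsection{Model for the condensates at finite temperature}

We set $\hbar=m=k_B=1$. The field belongs to the space $E$ spanned by $M$ Fourier modes of a periodic box, symmetric under $\mathbf k\to-\mathbf k$. With $\mathcal P$ the projector on $E$ and $g>0$, the truncated GPE is
\begin{equation}
i\partial_t\psi=\mathcal P\left[-\tfrac12\nabla^2+V+g|\psi|^2\right]\psi .
\label{eq:gpe}
\end{equation}
The potential is
\begin{equation}
V=V_0(\mathbf r)+A_1(t)B_1(\mathbf r)+A_2(t)B_2(\mathbf r).
\label{eq:V}
\end{equation}
The smooth function $V_0$ describes the trap and the barriers at rest, and $B_1,B_2$ are the barrier profiles. A {\it cycle} is a pair of smooth functions $A_i(t)\ge0$ on a finite time interval that vanish near its ends. The same cycle is applied to every realization of the field, without measurement or feedback.

We call the barriers {\it generic} if the matrices $\hat B_i=\mathcal PB_i\mathcal P$, their repeated commutators, and the identity span all $M\times M$ matrices. Appendix~\ref{app:generic} shows that this fails only on a closed set of profiles of measure zero. Barriers that depend on $z$ alone, as in \cite{Ganly}, belong to that set, but an arbitrarily small corrugation makes them generic.

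The phase space $X$ is the sphere $\|\psi\|^2=N$ in $E$ with the global phase removed, and distances are measured in the $L^2$ norm. It is compact, and Eq.~(\ref{eq:gpe}) preserves its volume. The initial state is canonical, with density proportional to $e^{-H/T_0}$ and
\begin{equation}
H=\int\left(\tfrac12|\nabla\psi|^2+V_0|\psi|^2+\tfrac g2|\psi|^4\right)d^3r .
\end{equation}

\subsection{Thermometry of each condensate}

We split $E=E_S\oplus E_P\oplus E_R$ into orthogonal subspaces for the system, piston, and reservoir. For example, one can sort the eigenvectors of $\mathcal Pz\mathcal P$ by their position relative to the barriers. Let $\phi_j\in E_j$ be the normalized condensate mode. The component of $\psi$ in $E_j$ is
\begin{equation}
e^{i\theta_j}\left[\sqrt{N_j-\|u_j\|^2}\,\phi_j+u_j\right],\qquad u_j\perp\phi_j .
\label{eq:coords}
\end{equation}
Here $N_j$ is the mass, and $u_j$ contains the $n_j=\dim E_j-1\ge1$ excited modes. We define the thermal fraction and the temperature by
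\begin{equation}
f_j=\frac{\|u_j\|^2}{N_j},\qquad T_j=\frac{\langle Q_j(u_j)\rangle}{n_j}.
\label{eq:T}
\end{equation}
The positive definite quadratic form $Q_j$ is the Bogoliubov energy of condensate $j$ at its mean mass. By equipartition, $T_j=T$ when $u_j$ has the weight $e^{-Q_j/T}$. The form $Q_j$ serves only as a thermometer, and the dynamics is never linearized. Results 1 and 2 below hold for any choice of $E_j$, $\phi_j$, and $Q_j$.

Reference~\cite{Ganly} reads the temperature from the squared width of the distribution of $\mathbf p=\mathrm{Im}(\psi^*\nabla\psi)$. For real $\phi_j$ and to first order in $u_j$,
\begin{equation}
\mathbf p=\sqrt{N_j}\;\mathrm{Im}(\phi_j\nabla u_j-u_j\nabla\phi_j).
\end{equation}
Rescaling $u_j$ at fixed $N_j$, as our cycle does, thus changes both thermometers by the same factor at this order. The momentum thermometer also responds to changes of $N_j$, but we take the temperatures of Ref.~\cite{Ganly} at face value.

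\subsection{Construction of the thermodynamic cycle}

We first specify the net effect that the cycle should have. Choose a cooling ratio $0<\gamma<1$ and put
\begin{equation}
\Gamma=\gamma^{-n_S/n_R},\qquad \lambda=\gamma^{n_S}.
\end{equation}
In the variables of Eq.~(\ref{eq:coords}), the volume element of $E$ is proportional to $\prod_j dN_j\,d\theta_j\,d^{2n_j}u_j$. The radial part of $d^{2n_j}u_j$ is proportional to $N_j^{n_j}dx_j$, where $x_j=f_j^{n_j}\in(0,1)$.

Let $\Theta$ keep fixed all masses and phases, the vector $u_P$, and the directions of $u_S$ and $u_R$. On the two remaining variables let it act as the baker's map
\begin{equation}
(x_S,x_R)\mapsto
\begin{cases}
\left(\lambda x_S,\ x_R/\lambda\right), & x_R<\lambda,\\[2pt]
\left(\lambda+(1-\lambda)x_S,\ \frac{x_R-\lambda}{1-\lambda}\right), & x_R\ge\lambda .
\end{cases}
\end{equation}
This map preserves area on the unit square, so $\Theta$ is a volume-preserving bijection of $X$, up to null sets. The first branch applies when $f_R<1/\Gamma$, and there
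\begin{equation}
u_S\to\sqrt\gamma\,u_S,\quad u_P\to u_P,\quad u_R\to\sqrt\Gamma\,u_R .
\label{eq:scale}
\end{equation}
The second branch covers realizations in which this heating would exhaust the condensate of the reservoir. Their probability in the initial state is
\begin{equation}
p=\mathrm{Prob}(f_R\ge1/\Gamma).
\end{equation}

The transformation (\ref{eq:scale}) is not canonical, so no Hamiltonian evolution produces it exactly. We approximate it outside a set of small probability.

\section{Cycle evolution and cooling}

Our main result is the following. Primes denote values at the end of the cycle, and $q_j$ is the maximum of $Q_j$ on unit vectors.

{\bf Result 1.} {\it Let the barriers be generic and $T_0>0$. For every volume-preserving bijection $\Theta$ of $X$ and every $\epsilon>0$, there is a cycle of finite duration that takes $\psi$ to within $\epsilon$ of $\Theta(\psi)$ with probability at least $1-\epsilon$. In particular, for every $0<\gamma<1$ and $\epsilon>0$ there is a cycle such that}
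\begin{subequations}
\label{eq:main}
\begin{align}
\langle|N_j'-N_j|\rangle&\le\epsilon,\qquad j=S,P,R,\\
|T_S'-\gamma T_S|&\le\epsilon+p\,Nq_S/n_S,\\
|T_P'-T_P|&\le\epsilon,\\
|T_R'-\Gamma T_R|&\le\epsilon+p\,\Gamma Nq_R/n_R .
\end{align}
\end{subequations}

We build the cycle in Secs.~\ref{sec:pulses}--\ref{sec:exchange} and then evaluate its performance. A map of $X$ is called {\it attainable} if it is a uniform limit of maps produced by cycles. Compositions and uniform limits of attainable maps are attainable. Rectangular pulses may be used, since smoothing their edges changes the evolution arbitrarily little.

\subsection{Barrier pulses}
\label{sec:pulses}

Set $A_i=\alpha/\delta$ for a time $\delta$, with $\alpha\ge0$. The other terms in Eq.~(\ref{eq:gpe}) are bounded on the sphere, so the pulse gives $e^{-i\alpha\hat B_i}\psi+O(\delta)$, uniformly in $\psi$. All products of these unitaries are therefore attainable.

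In a compact group, the inverse of an element is a limit of its positive powers. The closure of these products is thus a group. Its Lie algebra contains $i\hat B_1$ and $i\hat B_2$, and the global phase is irrelevant. For generic barriers, every unitary transformation of $E$ is attainable.

\subsection{Interaction strokes}
\label{sec:interaction}

Between pulses the gas evolves under $H$. Let $\mathcal K$ be the set of smooth real functions on $X$ whose Hamiltonian flows are attainable for all positive times. It contains $H$, the constants, and all Hermitian quadratic forms. It is a convex cone by the Trotter formula. It is also invariant under $h\mapsto h\circ U$ for unitary $U$, because a flow can be placed between $U$ and $U^{-1}$.

{\it Reversing the interaction.} We use group averaging, as in dynamical decoupling \cite{Viola}. The Haar average of $H\circ U$ is a constant $\bar H$, since the unitary group is transitive on $X$. The functions $H\circ U-\bar H$ span a finite-dimensional space. Suppose that their convex cone were smaller than this space. Then some nonzero linear functional would be nonnegative on all of them. Its value is continuous in $U$ and has zero average, so it vanishes for all $U$, a contradiction. Hence $-H\in\mathcal K$.

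The vector space $\mathcal L=\mathcal K\cap(-\mathcal K)$ therefore contains $H$. Its flows can be run in both directions, so the commutator formula for flows shows that $\mathcal L$ is closed under Poisson brackets.

{\it Generating all Hamiltonians.} Let $c_1,\dots,c_M$ be the mode amplitudes. Let $\Pi_l$ be the space of polynomials that are homogeneous of degree $l$ in $c$ and in $c^*$, restricted to the sphere. The theory of complex spherical harmonics \cite{Rudin} gives $\Pi_l=\Pi_{l-1}\oplus W_l$, where the space $W_l$ of harmonic polynomials is irreducible under $U(M)$. It contains $w^l$, with $w=c_1c_2^*$.

We have $H\in\Pi_2$, and we claim that $H\notin\Pi_1$. Take real orthonormal $e,e'\in E$ and $\psi=\sqrt{N/2}\,(e+e^{i\vartheta}e')$. Then $H$ contains the nonzero term
\begin{equation}
\frac{gN^2}{4}\cos2\vartheta\int e^2e'^2\,d^3r ,
\end{equation}
whereas elements of $\Pi_1$ have no second harmonic in $\vartheta$. The complexification $\mathcal L_{\mathbb C}$ contains $\Pi_1$ and $H$, and thus a nonzero element of $W_2$. By irreducibility it contains $\Pi_2$, and in particular $|c_1|^2w$. Now
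\begin{equation}
\{|c_1|^2w,\,w^l\}=w\,\{|c_1|^2,w^l\}=\pm\,i\,l\,w^{l+1},
\end{equation}
where the sign depends on the convention for the bracket. Thus $W_l\subset\mathcal L_{\mathbb C}$ implies $W_{l+1}\subset\mathcal L_{\mathbb C}$, and $\mathcal L_{\mathbb C}$ contains every $\Pi_l$. These polynomials are dense in $C^2(X)$. The flow of every smooth Hamiltonian on $X$ is therefore attainable.

\subsection{System-reservoir exchange}
\label{sec:exchange}

It remains to approximate $\Theta$ by Hamiltonian flows. This step is known \cite{Katok,Updike,Kazandjian}, and we include the argument for our phase space.

Choosing $c_M>0$ identifies $X$, up to a null set, with the ball $\sum_{i<M}|c_i|^2<N$ in canonical coordinates. Take a cubic grid of side $d$ with a vertex at the origin, and keep the cubes inside the ball. Any two of them are joined by a chain of cubes with common faces. Every permutation of the cubes is thus a product of exchanges of neighbors.

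Two neighbors form the product of a rectangle $|x|<d$, $|y|<d/2$ in one canonical plane with a cube in the other coordinates. The level curves of
\begin{equation}
F=\cos(\pi x/2d)\cos(\pi y/d)
\end{equation}
in the rectangle are closed and centrally symmetric. Let $\sigma(F)$ be their period under the flow of $F$. Choose a smooth function $G$ that vanishes near $F=0$ and has $G'=\sigma/2$ for $\delta\le F\le1-\delta$. Under the Hamiltonian $G(F)$ these curves have period $2$, so on them the time-one map is $(x,y)\to(-x,-y)$.

Multiply $G(F)$ by a smooth cutoff in the other coordinates, supported in their cube and equal to one on most of it. The resulting flow exchanges the two neighbors, apart from an arbitrarily small volume, and fixes the rest of $X$. The exceptional volumes add under composition, so every permutation of cubes is attainable in the same sense.

Now partition $X$ into finitely many measurable sets $X_i$ of diameter less than $\epsilon/2$. For small $d$, the partitions $\{X_i\}$ and $\{\Theta^{-1}X_i\}$ agree with disjoint unions of cubes, up to an arbitrarily small volume. The sets $X_i$ and $\Theta^{-1}X_i$ have equal volume, so after discarding a further small volume they have equally many cubes. A permutation that matches them gives an attainable map within $\epsilon/2$ of $\Theta$, outside a set of arbitrarily small volume. The Gibbs density is bounded, so this set has arbitrarily small probability. Approximating the attainable map by a cycle proves the first part of Result 1.

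The functions $N_j$ and $Q_j(u_j)$ are bounded and continuous almost everywhere. Their final values therefore converge in mean to those given by $\Theta$. This map fixes $N_j$ and $u_P$, and it obeys Eq.~(\ref{eq:scale}) with probability $1-p$. On the remaining realizations we use $0\le Q_j\le Nq_j$. This gives Eq.~(\ref{eq:main}) and completes the proof.

\subsection{Final state and the Carnot limit}

The probability $p$ depends only on the initial state and on $\Gamma$. It always satisfies $p\le\Gamma\langle f_R\rangle$. If all ground states have $f_R<1/\Gamma$, then $H$ exceeds its minimum by a positive amount on the compact set $\Gamma\|u_R\|^2\ge N_R$. In that case $p=O(e^{-c/T_0})$ for some $c>0$.

For the comparison with Ref.~\cite{Ganly} we take $n_R=3n_S$ and $T_0=0.029\,T_c$, where $T_c$ is the critical temperature. The thermal fraction of a classical field is then of order $0.03$. Table~\ref{tab:results} lists values of $\Gamma$ for which $p$ is the probability that this fraction exceeds at least $0.21$, and it neglects the terms in $p$. The $27\%$ cooling of Ref.~\cite{Ganly} requires heating the reservoir by only $11\%$. The $64\%$ heating reported there for the first cycle allows $77\%$ cooling. At $99\%$ cooling the reservoir is near $0.13\,T_c$.

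\begin{table}
\centering
\begin{tabular}{l c c c c}
\toprule
\textbf{Protocol} & $T_S'/T_0$ & $T_R'/T_0$ & $N_S'/N_S$ & \textbf{COP}\\
\midrule
Ref.~\cite{Ganly}, one cycle & 0.83 & 1.64 & 0.70 & --\\
Ref.~\cite{Ganly}, two cycles & 0.73 & -- & 0.63 & --\\
\midrule
Result 1, one cycle & 0.73 & 1.11 & 1 & 4.4\\
 & 0.23 & 1.64 & 1 & 0.67\\
 & 0.10 & 2.15 & 1 & 0.35\\
 & 0.01 & 4.64 & 1 & 0.10\\
\bottomrule
\end{tabular}
\caption{Values reported in Ref.~\cite{Ganly}, and values from Eqs.~(\ref{eq:main}) and (\ref{eq:cop}) for $n_R=3n_S$, with $\epsilon$ and $p$ neglected. A dash marks a quantity that was not reported.}
\label{tab:results}
\end{table}

In the Bogoliubov regime, the initial $u_j$ are independent Gaussian variables with weights $e^{-Q_j/T_0}$. Equation~(\ref{eq:scale}) then leaves the system in equilibrium at $\gamma T_0$, with no residual sound. All its modes are cooled by the same factor, including those near the top of the spectrum, which Gaussian operations can hardly cool \cite{Png}. The coefficient of performance (COP), the extracted heat divided by the work, is
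\begin{equation}
\mathrm{COP}=\frac{n_S(1-\gamma)}{n_R(\Gamma-1)-n_S(1-\gamma)} .
\label{eq:cop}
\end{equation}

To see that this is the reversible value, compare any ensemble with a reference one. The reference is uniform in the two independent masses and the two relative phases, and has weights $e^{-Q_j/T_j}$ for the $u_j$, with $T_j$ given by Eq.~(\ref{eq:T}). The relative entropy is
\begin{equation}
\Delta=-\mathcal S+\sum_j n_j\ln T_j+\mathrm{const}\ge0,
\end{equation}
where $\mathcal S$ is the Gibbs entropy. Any time-dependent potential conserves $\mathcal S$, so every protocol satisfies
\begin{equation}
\sum_j n_j\ln(T_j'/T_j)=\Delta'-\Delta\ge-\Delta .
\label{eq:second}
\end{equation}
In the Bogoliubov regime, $\Delta$ comes only from the four collective variables and depends logarithmically on their widths. It is negligible against $n_S$, which exceeds $10^4$ on the grid of Ref.~\cite{Ganly}. Equation~(\ref{eq:second}) is then the Carnot bound for finite bodies, and $\gamma^{n_S}\Gamma^{n_R}=1$ saturates it.

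Result 1 also gives optimality beyond this regime. Every potential produces a volume-preserving bijection of $X$. Hence, for any continuous observable, the infimum of its final mean over our two-barrier cycles equals the infimum over all potentials, and over all such bijections. This is Gardner's rearrangement limit \cite{Gardner}.

\subsection{Dynamics without a cutoff}

The pulses of Sec.~\ref{sec:pulses} use the cutoff, since $B_1$ and $B_2$ commute before projection. The cooling does not depend on this feature of the model.

{\bf Result 2.} {\it Consider a rectangular box with hard walls, and prepare the Gibbs state on a finite set $E$ of its sine modes. Evolve it with the GPE without the projector. Allow any spatially smooth time-dependent potential and inward motions of the walls, all restored at the end. Then Result 1 holds, with the distance from $\Theta(\psi)$ measured in the Sobolev norm $H^2$.}

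The proof is in Appendix~\ref{app:cutoff}. Since this norm controls the energy, the approximation hides no heat in modes above the cutoff.

\subsection{A cycle of prescribed duration}

We finally give a closed-form cycle for the GPE without a cutoff. It uses one movable wall, and potentials that depend only on $z$ and $t$. The box is $0<z<L$, with periodic transverse directions. We take the modes of $E$ to be smooth and supported in three disjoint slabs $z\in I_S,I_P,I_R$, away from the walls. Let $\chi_j(z)$ be the smooth, real, normalized axial profiles of the condensates, supported in $I_j$.

The cycle uses two operations, whose potentials are given in Appendix~\ref{app:fast}. One transports the gas along $z$. The other is the reflection $1-2|\zeta\rangle\langle\zeta|$ of a chosen real axial profile $\zeta$. {\it Stage one:} All three condensates are transported into $I_R$. We denote this unitary by $C$. {\it Stages two to four:} We apply, in the order $j=S,P,R$, the reflections $R_j$ with $\zeta_j\propto\chi_j-C\chi_j$. A reflection is omitted if this difference vanishes.

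{\bf Result 3.} {\it This cycle can be run in an arbitrarily short time so that, for every realization, the final field is arbitrarily close in $H^2$ to}
\begin{equation}
\sum_j\chi_j(z)\int\chi_j(z')\,\psi(x,y,z')\,dz'+\psi_{\rm ex},
\label{eq:filter}
\end{equation}
{\it where $\psi_{\rm ex}$ is supported in $I_R$ and orthogonal to $\chi_R$.}

By Appendix~\ref{app:fast}, the evolution converges to $U=R_RR_PR_SC$. The reflection $R_j$ exchanges $C\chi_j$ and $\chi_j$, and fixes every function orthogonal to both. The $C\chi_j$ are mutually orthogonal and supported in $I_R$, so $U\chi_j=\chi_j$ for all $j$. The part of $\psi$ orthogonal to the three profiles is sent by $C$ into $I_R$, and is then orthogonal to all $C\chi_j$. It is fixed by $R_S$ and $R_P$, and $R_R$ keeps it in $I_R$. Unitarity makes it orthogonal to $\chi_R$, which proves Eq.~(\ref{eq:filter}).

The system and the piston thus hand all their axial excitations to the reservoir. For a transversally uniform gas, they lose at most the fraction $f_j$ of their mass. Appendix~\ref{app:T} shows that in the Bogoliubov regime
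\begin{equation}
\frac{T_S'}{T_0}\le\frac{1+\kappa}{2}\,\frac{n_\perp}{n_S},\qquad \kappa=\ell\int\chi_S^4\,dz ,
\label{eq:fastT}
\end{equation}
where $\ell$ is the length of $I_S$ and $n_\perp$ counts the nonzero transverse wave vectors.

In the length unit of Ref.~\cite{Ganly}, the cutoff is $k_{\max}\approx85$ and the healing length is $\xi=0.0707$. We take $\ell=2$, somewhat less than a fifth of that box. A spherical cutoff gives $n_\perp/n_S\approx3\pi/(2k_{\max}\ell)\approx0.028$. A flat profile with healing layers gives $\kappa\approx1+4\sqrt2\,\xi/(3\ell)\approx1.07$. The bound is then about $0.03$, or $97\%$ cooling in one cycle.

\section{Conclusions}

We showed that the three-condensate refrigerator, governed by the nonlinear truncated GPE, can approach the limit set by conservation of phase-space volume. Modulating two generic barriers is enough. The mass transfer, sound, and diminishing returns found in Ref.~\cite{Ganly} are therefore properties of a particular protocol. With the same reservoir heating, one cycle can cool by $77\%$ and return all the mass. The interaction is essential, since it supplies every nonlinear step of the construction.

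These results concern what the model allows, and we do not claim that the cycles are practical. Results 1 and 2 give a finite duration for each accuracy, but no bound on it or on the amplitudes, and hence no cooling power. Result 3 is explicit and fast. However, it compresses the box by a factor $b$, and the interaction phase is then of order $b(L/\xi)^2$. Making this small for the parameters above is far beyond experiment. As in Ref.~\cite{Ganly}, quantum fluctuations are neglected. How closely Table~\ref{tab:results} can be approached with bounded amplitude and duration remains open.

\appendix

\section{Generic barrier profiles}
\label{app:generic}

We first exhibit one generic pair, using the root-space argument of quantum control \cite{Altafini}. Let $v(\mathbf r)\in E$ represent evaluation at $\mathbf r$. The matrix $vv^\dagger$ is the projection of a point potential. It is also the projection of a smooth real potential, because only finitely many Fourier coefficients enter.

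The vectors $v(\mathbf r)$ span $E$. Choose $M$ independent ones and put $\hat B_1=\sum_{i=1}^M s^iv_iv_i^\dagger$, with $s>1$. By the min--max principle, its ordered eigenvalues satisfy $c_-s^i\le\mu_i\le c_+s^i$, with $c_\pm>0$ independent of $s$. For large $s$ we have $\mu_{i+1}>2\mu_i$, so all differences $\mu_i-\mu_j$ with $i\ne j$ are distinct.

Take $\hat B_2=vv^\dagger$ at a point where no eigenfunction of $\hat B_1$ vanishes. Such points exist because the eigenfunctions are trigonometric polynomials. All entries of $\hat B_2$ in that eigenbasis are nonzero. Polynomials in $[\hat B_1,\cdot\,]$ applied to $\hat B_2$ then isolate each off-diagonal matrix unit, and these generate all traceless matrices.

For this pair, the identity and some list of $M^2-1$ repeated commutators form a basis. The determinant of that list is a polynomial in the Fourier coefficients of $B_1$ and $B_2$, and it is not identically zero. Every nongeneric pair lies in its zero set, which is closed and has measure zero.

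\section{Trapping potentials for the fast strokes}
\label{app:fast}

Let $D$ be the space of $H^2$ functions that satisfy the boundary conditions, with norm $\|\nabla^2\psi\|$. In three dimensions $H^2$ is an algebra, so the cubic term is Lipschitz on bounded subsets of $D$. The strokes below combine fast-forward transport \cite{Masuda}, scaling \cite{Kagan}, and an engineered revival \cite{Danner}. Fast phases and transports are also standard tools in controllability theory \cite{Beauchard,Nersesyan}.

Let $z=Z(s,t)$ be a smooth motion of the points $0\le s\le L$, with $J=\partial_sZ>0$ and $Z(0,t)=0$. Define $S$ by $\partial_zS(Z,t)=\partial_tZ$ and $S(0,t)=0$. Apply the potential
\begin{equation}
V=V_0+V_1-\partial_tS-\tfrac12(\partial_zS)^2 .
\label{eq:ff}
\end{equation}
Substituting $\psi(x,y,Z,t)=e^{iS}J^{-1/2}v(x,y,s,t)$ in the GPE gives exactly
\begin{multline}
i\partial_tv=-\tfrac12J^{-1/2}\partial_s\left[J^{-1}\partial_s(J^{-1/2}v)\right]-\tfrac12\nabla_\perp^2v+V_1v\\
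+\left(V_0+gJ^{-1}|v|^2\right)v .
\label{eq:frame}
\end{multline}
Each motion starts and ends at rest, so $S=0$ at both ends. Table~\ref{tab:strokes} lists the strokes in terms of one small parameter $b$.

\begin{table}
\centering
\begin{tabular}{c c c c}
\toprule
\textbf{Operation} & \textbf{Duration} & $Z$ & $V_1$\\
\midrule
Imprint & $b$ & $s$ & $-\varphi/b$\\
Transport & $b$ & $s\to Y(s)$ & 0\\
Compression & $b^3$ & $s\to bs$ & 0\\
Hold & $4b^2L^2/\pi$ & $bs$ & $-\partial_z^2\ln\mathcal W$\\
Expansion & $b^3$ & $bs\to s$ & 0\\
\bottomrule
\end{tabular}
\caption{Fast strokes. An arrow denotes a convex interpolation with a smooth monotone weight. Here $\varphi$ is a smooth real function, $Y$ is an increasing diffeomorphism of $[0,L]$, and $\mathcal W$ is given by Eq.~(\ref{eq:W}).}
\label{tab:strokes}
\end{table}

In every stroke, $\int(1+\|J^{-1}\|_{C^2})\,dt=O(b)$. We check below that the propagators of the first line of Eq.~(\ref{eq:frame}) are bounded on $D$ uniformly in $b$, and that the propagator of each whole stroke converges strongly. Duhamel's formula then shows that the solution exists and that the second line contributes $O(b)$ on bounded sets. Any fixed sequence of strokes therefore converges in $D$, uniformly on compact sets of initial fields.

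{\it Imprint and transport.} Put $\tau=t/b$, and for the imprint factor out $e^{i\tau\varphi}$. The linear equation becomes $i\partial_\tau v=bK(\tau)v$. Here $K$ is a smooth family of positive self-adjoint operators with domain $D$, independent of $b$. The function $\tilde v=Kv$ obeys
\begin{equation}
\partial_\tau\tilde v=-ibK\tilde v+K'K^{-1}\tilde v .
\end{equation}
Since $K'K^{-1}$ is bounded on $L^2$, Gronwall's inequality gives the uniform bound. The unitary propagator of $bK$ tends strongly to one on $L^2$. Hence $\tilde v\to K(\tau)v(0)$ in $L^2$, and $v\to v(0)$ in $D$. The imprint thus multiplies the field by $e^{i\varphi}$. The transport produces the field $\psi_{\rm f}$ with $\sqrt{\partial_sY}\,\psi_{\rm f}(Y(s))=\psi(s)$.

{\it Compression and expansion.} The propagator is diagonal in the box modes and is an isometry of $D$. It tends strongly to one because $\int J^{-2}dt\le b$.

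{\it Hold.} Put $\varsigma=\pi z/(bL)-\pi/2$. For $0<\nu<1$ define
\begin{equation}
\mathcal W=\nu\cos\varsigma\cos\nu\varsigma+\sin\varsigma\sin\nu\varsigma .
\label{eq:W}
\end{equation}
This is the Wronskian of $\cos\varsigma$ and $\sin\nu\varsigma$, and it is positive for $|\varsigma|\le\pi/2$. The axial propagator of the hold is $e^{-2\pi ih}$, where $h=-\partial_\varsigma^2-2\partial_\varsigma^2\ln\mathcal W$. By Crum's formula \cite{Crum}, if $-e''=\mu e$, then the Wronskian of $(\cos\varsigma,\sin\nu\varsigma,e)$ divided by $\mathcal W$ solves the eigenvalue equation of $h$ with the same $\mu$.

The choice $e=\cos\nu\varsigma$ gives the positive ground state $\eta\propto\cos\varsigma/\mathcal W$, with eigenvalue $\nu^2$. The choices $e=\sin n(\varsigma+\pi/2)$, with $n\ge2$, give the eigenvalues $n^2$. These eigenfunctions vanish at the walls, where the first and third rows of the Wronskian are proportional. There are no other eigenvalues, because for a bounded potential the $n$th one is $n^2+O(1)$. Therefore
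\begin{equation}
e^{-2\pi ih}=1+(e^{-2\pi i\nu^2}-1)|\eta\rangle\langle\eta| .
\label{eq:revival}
\end{equation}
The transverse propagator tends strongly to one. Both propagators commute with $h-\nabla_\perp^2$, whose graph norm is equivalent to that of $D$. This gives the uniform bound.

{\it Phase shift of one profile.} Call a normalized profile $a(z)$ admissible if $a/\sin(\pi z/L)$ is smooth and nonzero on $[0,L]$. Normalize $\eta$ on this interval and define $Y$ by
\begin{equation}
\int_0^{Y(s)}\eta^2\,dz=\int_0^s|a|^2\,dz .
\end{equation}
Near either wall, the mass of each profile is the cube of the distance times a smooth positive function. Taking cube roots shows that $Y$ is a smooth diffeomorphism.

An imprint with $\varphi=-\arg a$, followed by this transport, sends $a$ to $\eta$. We then compress, hold, expand, and undo the transport and the imprint. By Eq.~(\ref{eq:revival}), the limit is
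\begin{equation}
1+(e^{i\vartheta}-1)|a\rangle\langle a| ,
\label{eq:gate}
\end{equation}
where any phase $\vartheta$ can be obtained by choosing $\nu$. A reflection corresponds to $\nu^2=1/2$. For a smooth real $\zeta$ supported away from the walls, the profile $a\propto\zeta+i\delta\sin(\pi z/L)$ is admissible. Its reflection differs from that of $\zeta$ by $O(\delta)$ as an operator on $D$. Choosing first $\delta$ and then $b$ small gives the operations of Result 3, in a total time $O(b)$.

\section{Removal of the cutoff}
\label{app:cutoff}

Sections~\ref{sec:interaction} and \ref{sec:exchange} use only unitaries of $E$ and the forward truncated flow of $H$, and they apply unchanged to sine modes. To prove Result 2, it suffices to approximate these two operations with the untruncated GPE, in $D$ and uniformly on the sphere of $E$. Such approximations can be composed. One fixes the later factor first, and uses the continuity of its solution map to choose the accuracy of the earlier one.

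{\it Unitaries.} Appendix~\ref{app:fast} provides $e^{i\varphi(\mathbf r)}$, and Eq.~(\ref{eq:gate}) along each axis. Their generators are bounded on $D$, so the sum and commutator formulas converge in operator norm. We can therefore exponentiate the Lie algebra that they generate.

Let $\mathcal F$ be the span of the first $n\ge3$ sine modes $e_1,\dots,e_n$ of an axis, with $n$ so large that $E$ is a proper subspace of $\mathcal F^{\otimes3}$. All unit vectors of $\mathcal F$ near $e_1$ are admissible, and their projectors span the Hermitian operators on $\mathcal F$. Let $\varphi$ be the product of the smooth functions $e_2/e_1$ of the three coordinates. Commuting it with $|e_1\rangle\langle e_1|$ on each axis gives
\begin{equation}
\left(|e_1\rangle\langle e_2|-|e_2\rangle\langle e_1|\right)^{\otimes3}.
\end{equation}
After complexification, commutators with one-axis operators give all products of three traceless operators on $\mathcal F$. These include the matrix units between modes that differ in all three indices. Any two modes have a common neighbor of this kind, so we obtain all special unitaries of $\mathcal F^{\otimes3}$, extended by the identity. Their restrictions include every unitary of $E$. They also include the operator $\Omega$ equal to $\omega=e^{2\pi i/M}$ on $E$ and to one on $E^\perp$.

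{\it Truncated flow.} We use $\Omega$ as a Zeno pulse \cite{Facchi}. Let $\Phi_\delta$ be the untruncated flow in the potential $V_0$. For $\psi\in E$, the GPE velocity lies in $D$. Write it as $v_\parallel+v_\perp$, with $v_\parallel\in E$ and $v_\perp\perp E$. Duhamel's formula gives
\begin{equation}
\Phi_\delta(\psi+\delta u)=\psi+\delta(u+v_\parallel+v_\perp)+o(\delta),
\end{equation}
uniformly for $\psi$ on the sphere and $u$ in a compact subset of $D$. The velocity at $\omega\psi$ is $\omega$ times that at $\psi$. Hence
\begin{equation}
(\Omega\Phi_\delta)^M\psi=\psi+M\delta\,v_\parallel+\delta\sum_{k=0}^{M-1}\omega^kv_\perp+o(\delta).
\end{equation}
The sum vanishes, and $v_\parallel$ is the velocity of the truncated GPE. The operator $\Omega$ is an isometry of $D$, and $\Phi_\delta$ has Lipschitz constant $1+O(\delta)$ on bounded sets. The errors of $O(1/\delta)$ such blocks therefore add up to $o(1)$. The iterates converge to the truncated flow, which proves Result 2.

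\section{Temperature estimation}
\label{app:T}

Write $\chi=\chi_S$. Let $V_0$ depend only on $z$, and let $\Lambda\chi^2$ be the mean-field potential of the system and $\mu_S$ its chemical potential. We assume that the axial mode space at each transverse wave vector $\pm\mathbf k$ is real, contains $\chi$, and is contained in the one at $\mathbf k=0$. The Bogoliubov energy is
\begin{equation}
Q_S=\langle\mathrm{Re}\,u|L_+|\mathrm{Re}\,u\rangle+\langle\mathrm{Im}\,u|L_-|\mathrm{Im}\,u\rangle ,
\end{equation}
where $L_-=-\frac12\nabla^2+V_0+\Lambda\chi^2-\mu_S$ and $L_+=L_-+2\Lambda\chi^2$, both projected on the retained modes.

Equation~(\ref{eq:filter}) removes all excitations with $\mathbf k=0$. In each of the $n_\perp$ real transverse modes with $\mathbf k\ne0$, the two quadratures have covariances $(T_0/2)L_\pm^{-1}$. Projection on $\chi$ leaves the mean energy
\begin{equation}
\frac{T_0}{2}\sum_\pm\langle\chi|L_\pm|\chi\rangle\langle\chi|L_\pm^{-1}|\chi\rangle .
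\end{equation}
Put $\varepsilon=k^2/2$. Since $\chi$ is the ground state, $L_-\chi=\varepsilon\chi$ and $L_-\ge\varepsilon$. The term with $L_-$ thus equals one. For the other term, $\langle\chi|L_+|\chi\rangle=\varepsilon+2\Lambda\kappa/\ell$ and $L_+\ge\varepsilon+2\Lambda\chi^2$. The variational formula for the inverse, followed by Jensen's inequality, gives
\begin{equation}
\langle\chi|L_+^{-1}|\chi\rangle\le\int_{I_S}\frac{\chi^2\,dz}{\varepsilon+2\Lambda\chi^2}\le\frac{1}{\varepsilon+2\Lambda/\ell}.
\end{equation}
As $\kappa\ge1$, this term is at most $\kappa$. Summing over the transverse modes and dividing by $n_S$ yields Eq.~(\ref{eq:fastT}).

\end{document}
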